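\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\dt}{\partial_t}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\title{A short proof of the $L^p$ estimates for quantities advected by a compressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract:}
Mellet and Vasseur used De Giorgi's method to bound a quantity that is transported by a compressible flow and diffuses, with no lower bound on the density. They obtained $L^\infty$ bounds for scalars and $L^{2+\log_2(1/\kappa)}_{\rm loc}$ bounds for systems, where $\kappa$ measures the size of the second viscosity. We derive both results, for bounded and unbounded initial data, from one reverse H\"older inequality with respect to a measure built from the forces. For systems this gives every exponent below $2+12/\kappa^2$. We also show by counterexamples that the condition on the forces in the original statements is too weak. Our theorems assume a corrected condition, which contains every case reached by the original argument and is sharp apart from two endpoints.}

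\section{Introduction}

Let $0<T\le\infty$, and let $\theta$ solve in $(0,T)\times\R^3$ the problem
\begin{equation}\label{scalar}
\dt(\rho\theta)+\Div(\rho v\theta)-\Div(\mu\nabla\theta)=\rho F+\Div(\rho G),
\qquad \theta(0)=\theta_0,
\end{equation}
where $\dt\rho+\Div(\rho v)=0$, $\rho(0)=\rho_0$, and $\mu(t,x)\ge1$ is merely measurable. The density may vanish or be a measure: we assume that $\rho_0$ and $\rho(t)$ are nonnegative measures of uniformly bounded mass. Following Mellet and Vasseur \cite{MV}, we call $\theta$ \emph{suitable} if
\begin{equation}\label{suit1}
\frac{d}{dt}\int\phi(\theta)\,d\rho+\int\mu\,\phi''(\theta)|\nabla\theta|^2\,dx
\le\int\phi'(\theta)\big(\rho F+\Div(\rho G)\big)\,dx
\end{equation}
for all convex $\phi\in W^{2,\infty}_{\rm loc}$ of at most quadratic growth. Only this inequality will be used, so $v$ plays no role.

The assumption on the forces is that, for some $0<\alpha<1$ and $1\le p,q\le\infty$,
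\begin{equation}\label{force}
f:=\rho^\alpha|F|+\rho^{1+\alpha}|G|^2/\mu\in L^p(0,T;L^q(\R^3)).
\end{equation}
With $1/p'=1-1/p$, set
$$
\delta=1-\alpha-\frac1p,\qquad \omega=\frac1q+\frac1{3p'}-\alpha .
$$
We say that (H) holds if $\delta>0$ and one of the following is true:
\begin{itemize}
\item[(H1)] $\omega=0$;
\item[(H2)] $T<\infty$ and $0\le\omega<\delta/3$;
\item[(H3)] $\rho\in L^\infty(0,T;L^r(\R^3))$ for some $r>3/2$, and $0\le\omega<\delta(1-1/r)$.
\end{itemize}

\begin{theo}\label{T1}
Assume (\ref{force}) and {\rm(H)}. Let $\theta$ be suitable, with $\theta\in L^\infty(0,T;L^2(\rho(t)))$ and $\nabla\theta\in L^2((0,T)\times\R^3)$.
\begin{itemize}
\item[(i)] If $\theta_0$ is bounded, then $\theta\in L^\infty((0,T)\times\R^3)$.
\item[(ii)] If $\theta_0\in L^2(\rho_0)$ and $\rho\in L^\infty(0,T;L^r(\R^3))$ for some $r>3/2$, then $\theta\in L^\infty((t_0,T)\times\R^3)$ for all $t_0>0$.
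\end{itemize}
\end{theo}

The second result concerns a vector field $u$ solving
\begin{equation}\label{system}
\dt(\rho u)+\Div(\rho v\otimes u)-\Div(2\mu\nabla u)-\nabla(\lambda\,\Div u)=\rho F+\Div(\rho G),
\end{equation}
with $u(0)=u_0$ and, for some $0<\kappa<1/2$,
\begin{equation}\label{visc}
\nu:=2\mu+3\lambda\ge1,\qquad 3|\lambda|\le\kappa\nu .
\end{equation}
Write $w=|u|$ and $a(y)=\phi'(y)/y$. In this notation, the suitable solutions of \cite{MV} are those for which
\begin{equation}\label{suit2}
\begin{split}
\frac{d}{dt}\int\phi(w)\,d\rho&+\int\nu\big(a(w)|\nabla u|^2+w\,a'(w)|\nabla w|^2\big)\,dx\\
&\le-\int\lambda\,a'(w)(u\cdot\nabla w)\,\Div u\,dx+\int a(w)u\cdot\big(\rho F+\Div(\rho G)\big)\,dx
\end{split}
\end{equation}
whenever $\phi$ is as above and $a$ is nondecreasing.

\begin{theo}\label{T2}
Assume (\ref{visc}), {\rm(H)}, and (\ref{force}) with $\nu$ in place of $\mu$. Let $u$ be suitable, with $u\in L^\infty(0,T;L^2(\rho(t)))$ and $\nabla u\in L^2((0,T)\times\R^3)$, and let $2\le s<2+12/\kappa^2$.
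\begin{itemize}
\item[(i)] If $u_0$ is bounded, then $u\in L^s(0,T;L^{3s}(\R^3))$.
\item[(ii)] If $u_0\in L^2(\rho_0)$ and $\rho\in L^\infty(0,T;L^r(\R^3))$ for some $r>3/2$, then $u\in L^s(t_0,T;L^{3s}(\R^3))$ for all $t_0>0$.
\end{itemize}
\end{theo}

Since $\log_2(1/\kappa)<12/\kappa^2$, this contains the conclusion of \cite[Theorem 2]{MV}, which is integrability to the power $2+\log_2(1/\kappa)$, locally in space.

\medskip
\noindent{\bf Our hypothesis differs from the printed one.}
Theorems 1 and 2 of \cite{MV} (we refer throughout to the arXiv version) assume $p>1/(1-\alpha)$ and $2/p+3/q<2$ in place of (H). This amounts to $\delta>0$ and $\omega<\delta$. We do not prove the theorems in that generality, because they are false there. For $\alpha=1/4$, $p=\infty$, $q=2$, the appendix gives a solution with zero initial datum and $\rho\in L^\infty(0,T;L^1\cap L^2)$ that is not in $L^{20}_{\rm loc}$.

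The gap lies in the proof of \cite[Lemma 13]{MV}. The exponents that can be used there satisfy
$$
1/p=2-\alpha-\beta,\qquad 3/q=1+2\alpha-\beta\qquad\mbox{for some }\beta>1,
$$
which is exactly the case $\delta>0$, $\omega=0$. They obey the printed condition, but they do not exhaust it. Thus (H1) is the case treated in \cite{MV}, and (H2), (H3) extend it. The appendix shows that (H) cannot be relaxed in either theorem, except possibly at the endpoints $\omega=\delta/3$ and $\omega=\delta(1-1/r)$, which we do not examine.

\subsection{Motivation and earlier work}

The barotropic Navier--Stokes system with pressure $\rho^\gamma$, $\gamma>1$, is (\ref{system}) with $v=u$, $F=0$ and $G=-\rho^{\gamma-1}\mathrm{Id}$. Then $f\le C\rho^{2\gamma-1+\alpha}$. Take $p=\infty$ and $1/q=\alpha-1/3$, so that $\omega=0$, and choose $\alpha$ close to $1$. Theorem \ref{T2} then applies to suitable solutions as soon as $\rho\in L^\infty(0,T;L^r)$ with $r>3\gamma$. The threshold in \cite[Corollary 3]{MV} is therefore unaffected by the correction.

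The proof in \cite{MV}, the only one we know, follows De Giorgi \cite{DG}. It estimates the energy above a sequence of levels and after a sequence of times. Scalars and systems require different levels and lead to different nonlinear recurrences, and the initial layer needs its own estimate.

We use powers of $|u|$ instead, and the ingredients are classical. Iteration on the exponent is due to Moser \cite{Mo}. Aronson and Serrin \cite{AS} carried it out with truncated powers and data in mixed Lebesgue spaces, and equations with a weight on the time derivative are treated, for instance, in \cite{LT}. The multiplier $|u|^{s-2}u$, under a restriction on the ratio of the viscosities, and the time weight $\min(t,1)$ were used for compressible flows by Hoff \cite{Ho}; see also Haspot \cite{Ha}. Our Lemma \ref{sob} is a variant of \cite[Lemma 12]{MV}, and we prove it below. What we add is the observation that, with a suitable reference measure, these tools give one inequality containing all four assertions.

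\subsection{Idea of the proof}

Suppose that $G=0$ and that $\rho^{1/3}F$ is bounded, and let $dm=\rho^{2/3}\,dx\,dt$. Ignore the initial datum and the set where $w\le1$. Multiplying the equation by $w^{s-2}u$ bounds the energy of $w^{s/2}$ by $\int w^s\,dm$. By the inequalities of H\"older and Sobolev, that energy controls the norm of $w^{s/2}$ in $L^{10/3}(m)$. The same measure appears on both sides, and we get
$$
\Big(\int w^{5s/3}\,dm\Big)^{3/5}\le Cs^4\int w^s\,dm .
$$
The second viscosity is absorbed pointwise as long as $\kappa^2(s-2)<12$. Applying the inequality finitely many times gives Theorem \ref{T2}. When $\lambda=0$ there is no restriction on $s$, and Theorem \ref{T1} follows. For unbounded initial data we add $\rho\,dx\,dt$ to $m$ and insert a power of $\min(t,1)$.

\section{Conventions on suitable solutions}

We make explicit the conventions implicit in \cite{MV}. Solutions vanish at infinity, in the sense that $u(t)\in L^6(\R^3)$ for a.e.\ $t$, so that $\|u(t)\|_6\le C\|\nabla u(t)\|_2$. If $\rho(t)$ has a singular part, the forces vanish on it, and in integrals with respect to $dx$ the letter $\rho$ denotes the density of the absolutely continuous part.

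Inequalities (\ref{suit1}) and (\ref{suit2}) hold in the sense of distributions on $[0,T)$, initial value included. The dissipation is integrable on bounded time intervals, and the term containing $G$ is integrated by parts. Both inequalities are linear in $\phi$, so the normalization $\lim\phi(y)/y^2\le1$ of \cite{MV} is immaterial.

Applying (\ref{suit1}) to $y\mapsto\phi(|y|)$ gives (\ref{suit2}) for the scalar $u=\theta$, with $\nu=\mu$ and $\lambda=0$. From now on we therefore consider a scalar or vector solution of (\ref{suit2}), and assume about the viscosities only that
$$
\nu\ge1,\qquad 3|\lambda|\le\kappa\nu,\qquad 0\le\kappa<1 .
$$
The scalar case corresponds to $\kappa=0$.

\section{Main proposition}

Cases (i) and (ii) refer to the two parts of the theorems. In case (i) we divide $u$, $F$, $G$ by a constant so that $|u_0|\le1$, and we put $\chi(t)=1$. In case (ii) we put $\chi(t)=\min(t,1)$. Define
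$$
N(z)=\mathop{\rm ess\,sup}_{0<t<T}\int z^2\,d\rho(t)+\int_0^T\|z(t)\|_6^2\,dt .
$$
By hypothesis $N(w)<\infty$.

\begin{prop}\label{P}
There exist $\beta>1$, $C\ge1$ and a measure $m$ on $(0,T)\times\R^3$ with the following properties. For $s\ge2$ let
$$
j(s)=\frac{\beta s-2}{2\beta-2},\qquad
I(s)=1+\int\chi^{j(s)-1}w^s\,dm,\qquad
Z_s=\chi^{j(s)/2}w^{s/2}\un_{\{w>1\}} .
$$
Then $I(s)<\infty$ for $2\le s\le2\beta$. Moreover, whenever $\eps:=1-\frac{\kappa^2}{12}\max(4,s-2)$ is positive,
\begin{equation}\label{main}
I(\beta s)^{1/\beta}+N(Z_s)\le C\,\eps^{-2}s^4\,I(s).
\end{equation}
\end{prop}

The exponent $j$ is chosen so that $j(2)=1$ and $j(\beta s)-1=\beta j(s)$.

\section{Proof of Proposition \ref{P}}

The constants $C$ below may depend on the data and on $N(w)$, but not on $s$ or on the truncation parameter $L$.

\paragraph{Step 1: A weighted Sobolev inequality.}

\begin{lemm}\label{sob}
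Let $0\le\alpha<1$, $p$ and $q$ satisfy {\rm(H)}, and let $0\le f\in L^p(0,T;L^q(\R^3))$. There is $\beta\in(1,2]$ such that, for all $z$,
$$
\int_0^T\!\!\int\rho^{1-\alpha}f\,|z|^{2\beta}\,dx\,dt\le C\,N(z)^\beta .
$$
\end{lemm}

\pf If $T<\infty$ we may increase $1/p$ by $3\omega$. This replaces $(\delta,\omega)$ by $(\delta-3\omega,0)$ and reduces (H2) to (H1). Put $\sigma=0$ under (H1), where the terms containing $r$ are to be omitted, and $\sigma=\omega/(1-1/r)$ under (H3). Then $0\le\sigma<\delta\le1-\alpha$, so
$$
\beta:=1+\delta-\sigma=(1-\alpha-\sigma)+1/p'\in(1,2].
$$
We have
$$
\rho^{1-\alpha}f\,|z|^{2\beta}=f\cdot\rho^\sigma\cdot(\rho z^2)^{1-\alpha-\sigma}\cdot|z|^{2/p'},
\qquad
\frac1q+\frac\sigma r+(1-\alpha-\sigma)+\frac1{3p'}=1 .
$$
By H\"older's inequality, the integral in $x$ is at most
$\|f\|_q\,\|\rho\|_r^\sigma\,N(z)^{1-\alpha-\sigma}\,\|z\|_6^{2/p'}$.
H\"older's inequality in $t$ finishes the proof.\qed

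\paragraph{Step 2: The measure.}
Let $dm_0=\rho^{1-\alpha}f\,dx\,dt$. Let $m_1=0$ in case (i) and $dm_1=\rho\,dx\,dt$ in case (ii). The lemma applies to $m_0$. It also applies to $m_1$, with $\alpha=0$, $f=1$ and $p=q=\infty$: then $\delta=1$ and $\omega=1/3$, and (H3) holds because $r>3/2$.

Call the resulting exponents $\beta_0,\beta_1\in(1,2]$. Taking $z=w$ gives $\int w^{2\beta_i}\,dm_i<\infty$. Hence the measure
$$
m=\un_{\{w>1\}}(m_0+m_1)
$$
is finite, and
\begin{equation}\label{small}
\int_{\{w\le1\}}w^4\,d(m_0+m_1)<\infty .
\end{equation}
Let $\beta=\min(\beta_0,\beta_1)$. As $m$ is finite, the lemma and H\"older's inequality give
\begin{equation}\label{trace}
\Big(\int|z|^{2\beta}\,dm\Big)^{1/\beta}\le C\,N(z).
\end{equation}
With $z=w$, this shows that $I(s)<\infty$ for $2\le s\le2\beta$.

\paragraph{Step 3: The test function.}
Fix $s$ with $\eps>0$, and let $k=\max(4,s-2)\le2s$. For $L>1$ define
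$$
a(y)=\begin{cases}y^4,&y\le1,\\ \min(y,L)^{s-2},&y\ge1,\end{cases}
\qquad\qquad \phi(y)=\int_0^y\xi\,a(\xi)\,d\xi .
$$
The power $4$ near the origin lets us use (\ref{small}). The function $a$ is bounded and Lipschitz, and $0\le ya'\le ka$. So $\phi$ is admissible in (\ref{suit2}), and $\phi\le y^2a\le(2+k)\phi$.

Write $a$, $a'$ for $a(w)$, $a'(w)$. We have $|\Div u|\le\sqrt3\,|\nabla u|$ and $|\nabla(au)|\le(1+k)a|\nabla u|$. Young's inequality therefore gives, pointwise,
\begin{align*}
|\lambda\,a'(u\cdot\nabla w)\,\Div u|&\le\frac{\kappa}{\sqrt3}\,\nu\,wa'|\nabla w||\nabla u|
\le\nu\,wa'|\nabla w|^2+\frac{\kappa^2k}{12}\,\nu a|\nabla u|^2,\\
|\rho G:\nabla(au)|&\le\frac\eps2\,\nu a|\nabla u|^2+\frac{(1+k)^2}{2\eps}\,a\,\frac{\rho^2|G|^2}{\nu}.
\end{align*}
Recall that $\kappa^2k/12=1-\eps$, that $\nu\ge1$, and that $\rho|F|+\rho^2|G|^2/\nu=\rho^{1-\alpha}f$. Thus (\ref{suit2}) yields
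\begin{equation}\label{diff}
\frac{d}{dt}\int\phi(w)\,d\rho+\frac\eps2\int a|\nabla u|^2\,dx
\le\frac{Cs^2}{\eps}\int a\max(1,w)\,\rho^{1-\alpha}f\,dx .
\end{equation}

\paragraph{Step 4: Conclusion.}
Multiply (\ref{diff}) by $\chi^j$, where $1\le j=j(s)\le Cs$, and integrate in time. In case (i) the initial term is at most $\rho_0(\R^3)$ and $\chi$ is constant. In case (ii) the initial term vanishes, and the derivative of $\chi^j$ contributes at most $j\int\chi^{j-1}aw^2\,dm_1$. In both cases, for a.e.\ $t$,
\begin{align*}
\chi(t)^j\int\phi(w)\,d\rho(t)+\frac\eps2\int_0^t\!\!\int\chi^ja|\nabla u|^2
&\le C+\frac{Cs^2}\eps\int\chi^{j-1}a\max(1,w)^2\,d(m_0+m_1)\\
&\le\frac{Cs^2}{\eps}\,I(s).
\end{align*}
The last line uses (\ref{small}) on $\{w\le1\}$ and $aw^2\le w^s$ on $\{w>1\}$.

The function $z=w\sqrt a$ lies in $L^6(\R^3)$ for a.e.\ $t$. It satisfies $z^2\le(2+k)\phi(w)$ and $|\nabla z|\le(1+k/2)\sqrt a\,|\nabla u|$. Sobolev's inequality now gives
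$$
N(\chi^{j/2}z)\le C\eps^{-2}s^4I(s).
$$
On $\{w>1\}$, $z$ increases to $w^{s/2}$ as $L\to\infty$. By monotone convergence, $N(Z_s)$ obeys the same bound. Finally $\beta j(s)=j(\beta s)-1$, so (\ref{trace}) gives
$$
I(\beta s)^{1/\beta}=\Big(1+\int Z_s^{2\beta}\,dm\Big)^{1/\beta}\le1+C\,N(Z_s).
$$
Since $I(s)\ge1$, this proves (\ref{main}).\qed

\section{Proofs of the theorems}

\noindent{\bf Proof of Theorem \ref{T2}.}
Write $s=s_0\beta^n$ with $2\le s_0\le2\beta$ and $n\ge0$. We have $\eps>0$ at each of the exponents $s_0,\beta s_0,\dots,s$, and $I(s_0)<\infty$. Repeated use of (\ref{main}) shows that $I(s)$, and then $N(Z_s)$, is finite. On $\{w\le1\}$ we have $w^{s/2}\le w$. Therefore
$$
\int_0^T\chi^{j(s)}\|u\|_{3s}^s\,dt\le N(\chi^{j(s)/2}w^{s/2})\le2N(Z_s)+2N(w)<\infty,
$$
which gives both (i) and (ii).\qed

\noindent{\bf Proof of Theorem \ref{T1}.}
Here $\kappa=0$, so $\eps=1$ for all $s$. Let $s_n=2\beta^n$. By (\ref{main}),
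$$
I(s_{n+1})^{1/s_{n+1}}\le(Cs_n^4)^{1/s_n}\,I(s_n)^{1/s_n}.
$$
The product $\prod_n(Cs_n^4)^{1/s_n}$ converges, so $I(s_n)\le K^{s_n}$ for some $K\ge1$ and all $n$.

Let $b=\beta/(2\beta-2)$ and $E=\{\chi^b|\theta|>2K\}$. Since $j(s)\le bs$ and $\chi\le1$, we have $Z_s\ge(2K)^{s/2}$ on $E$. Using (\ref{main}) once more,
$$
(2K)^{s_n}\int_0^T\|\un_E(t)\|_6^2\,dt\le N(Z_{s_n})\le Cs_n^4K^{s_n}.
$$
Letting $n\to\infty$ shows that $E$ has Lebesgue measure zero. Thus $|\theta|\le2K\chi^{-b}$ almost everywhere, which gives both (i) and (ii).\qed

\appendix
\section{The range of exponents}

This appendix is not used in the proofs above.

\begin{prop}\label{cex}
Let $\delta>0$, and suppose that one of the following holds:
\begin{center}
{\rm(a)} $\omega<0$;\qquad {\rm(b)} $\omega>0$ and $T=\infty$;\qquad {\rm(c)} $\omega>\delta/3$;\\[2pt]
{\rm(d)} $\omega>\delta(1-1/r)$, where $r>3/2$.
\end{center}
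Then there is a suitable solution with $\theta_0=0$, $\mu=1$ and $G=0$ that satisfies every assumption of Theorem \ref{T1}(i) except {\rm(H)}, and such that $\theta\notin L^s(J\times B)$ for some $s<\infty$, some ball $B$ and some interval $J\subset(0,T)$. In case {\rm(a)} the density is bounded, and in case {\rm(d)} it lies in $L^\infty(0,T;L^r)$. In both of these cases $J$ is compact.
\end{prop}

\pf Choose radii $R_n$ and a number $\ell$ as follows:
$$
\begin{array}{llcll}
\mbox{(a)}&R_n=2^n,\ \ 3\omega/\delta<\ell<0;&\quad&\mbox{(b)}&R_n=2^{-n},\ \ 0<\ell<3\omega/\delta;\\[2pt]
\mbox{(c)}&R_n=2^{-n},\ \ 1<\ell<3\omega/\delta;&&\mbox{(d)}&R_n=2^{-n},\ \ 3(1-1/r)<\ell<3\omega/\delta .
\end{array}
$$
In each case $R_n^\ell$ and $R_n^{3\omega-\delta\ell}$ decay geometrically. Hence, for $H_n=2^{hn}$ with $h>0$ small,
\begin{equation}\label{sums}
\sum_nH_n^2R_n^\ell<\infty,\qquad\sum_nH_nR_n^{3\omega-\delta\ell}<\infty .
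\end{equation}
Let $\tau_n=R_n^{\ell-1}$, which is summable in cases (a), (c) and (d). After discarding finitely many $n$, we can place disjoint intervals $(t_n,t_n+\tau_n)$ in an interval $J\subset(0,T)$, which is compact except in case (b). Choose also disjoint balls $B_n=B(x_n,R_n)$, contained in a fixed ball except in case (a).

Take nonnegative functions $\eta\in C_c^\infty(0,1)$ and $\psi\in C_c^\infty(B(0,1))$, with $\eta\not\equiv0$ and $\psi(0)>0$. Put $v=0$ and
$$
\rho=\sum_nR_n^{\ell-3}\un_{B_n},\qquad
\theta=\sum_nH_n\,\eta\Big(\frac{t-t_n}{\tau_n}\Big)\psi\Big(\frac{x-x_n}{R_n}\Big).
$$
Let $F=\dt\theta-\Delta\theta/\rho$ on $\bigcup B_n$, and $F=0$ elsewhere. Then (\ref{scalar}) holds, and $|F|\le CH_n/\tau_n$ on the support of the $n$-th term. Consequently
\begin{gather*}
\int\rho\,dx+N(\theta)+\iint\big(|\nabla\theta|^2+\rho|F|(1+\theta)\big)\le C\sum_nH_n^2R_n^\ell,\\
\|\rho^\alpha F\|_{L^p(L^q)}\le C\sum_nH_nR_n^{3\omega-\delta\ell},\qquad
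\|\rho\|_r\le C\sum_nR_n^{\ell-3+3/r}.
\end{gather*}
The first two sums are finite by (\ref{sums}). The third is finite in case (d), and in case (a) for every $r\le\infty$.

Each term of $\theta$ is smooth and supported where $\rho$ is constant, so it satisfies (\ref{suit1}) with equality. Since $|\phi'(y)|\le C(1+y)$ for $y\ge0$, the first bound allows us to add these identities. Hence $\theta$ is suitable.

The $n$-th term contributes $cH_n^sR_n^{\ell+2}$ to $\iint\theta^s$, and this tends to infinity if $s$ is large. That settles (b), (c) and (d).

In case (a), $\theta$ is already unbounded. To make the failure local, replace $x$ by $x+X(t)$ in all the functions, where $X=x_n$ on $(t_n,t_n+\tau_n)$ and $X=0$ elsewhere. This changes neither (\ref{suit1}) nor any of the norms. The integral of $\theta^s$ over $J\times B(0,1)$ is then at least $cH_n^s\tau_n$ for all large $n$, so it is infinite if $s$ is large.\qed

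The same examples serve for the system. Take $u=(\theta,0,0)$, $\mu=1$, $\lambda=0$, and replace $\Delta$ by $2\Delta$ in the definition of $F$. Then (\ref{visc}) holds for every $\kappa$, and $u\notin L^{2+\log_2(1/\kappa)}(J\times B)$ when $\kappa$ is small.

The example announced in the introduction is case (d) with $\alpha=1/4$, $p=\infty$, $q=r=2$, $\ell=2$ and $h=1/5$. The conditions $p>1/(1-\alpha)$ and $2/p+3/q<2$ hold. On $B_n$, which has radius $2^{-n}$, the density equals $2^n$, and $\theta$ has size $2^{n/5}$ for a time $2^{-n}$. The $n$-th term of $\rho^{1/4}F$ has norm $O(2^{-n/20})$ in $L^\infty(L^2)$, while every term of $\theta$ contributes the same positive amount to $\iint\theta^{20}$. This contradicts both parts of the printed Theorem 1 of \cite{MV} and, with $\kappa=2^{-18}$, both parts of its Theorem 2.

\end{document}
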